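\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal{U}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SRB}{\operatorname{SRB}}

\begin{document}

\title[Limits of SRB measures]{Limits of SRB Measures at Partially Hyperbolic Skew Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a limit of SRB measures is an SRB measure whenever the diffeomorphisms converge in the $C^2$ topology to a partially hyperbolic skew product with circle fibers over a transitive Anosov diffeomorphism. Hence such a skew product is statistically stable, under arbitrary perturbations, as soon as its SRB measure is unique.
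\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a $C^2$ diffeomorphism of a closed connected manifold $M$. The statistics of the orbit of a point $x$ are recorded by the averages
\[
\frac1n\sum_{j=0}^{n-1}\delta_{f^j x},
\]
whose weak-$*$ accumulation points we call the \emph{limit measures} of $x$. The \emph{basin} of an invariant probability $\mu$ is the set of points whose only limit measure is $\mu$, and $\mu$ is \emph{physical} if its basin has positive volume. We call $\mu$ an \emph{SRB measure} if its conditional measures on Pesin unstable manifolds are absolutely continuous. We require neither ergodicity nor hyperbolicity.

SRB measures are the usual source of physical measures. They are characterized by Pesin's entropy formula \cite{LY}, and they exist for every partially hyperbolic diffeomorphism with one-dimensional center \cite{CY,CYZ}. The problem of \emph{statistical stability} asks whether the SRB measures of diffeomorphisms close to $f$ are close to SRB measures of $f$.

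We study this problem for partially hyperbolic skew products with circle fibers. Viana and Yang \cite{VY} proved statistical stability on an open and dense subset of these maps. We prove it for all of them, and allow perturbations which are not skew products (definitions are in Section~\ref{sec:def}).

\begin{theorem}\label{thm:intro}
Let $f$ be a $C^2$ partially hyperbolic skew product with circle fibers over a transitive Anosov diffeomorphism. Let $f_k\to f$ in $\operatorname{Diff}^2(M)$ and let $\mu_k$ be an SRB measure of $f_k$. Then every accumulation point of $(\mu_k)$ is an SRB measure of $f$. In particular, if $f$ has only one SRB measure, then $\mu_k$ converges to it.
\end{theorem}

In Section~\ref{sec:cor} we obtain the same conclusion for the limit measures of Lebesgue almost every point, and we show that entropies converge. If the SRB measures of $f$ are hyperbolic, we deduce that every nearby diffeomorphism has finitely many physical measures, whose basins cover almost all of $M$. The finiteness theorem of \cite{VY} near a general skew product assumes that the perturbation is accessible and has an absolutely continuous center-stable foliation.

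For general smooth systems a limit of SRB measures need not be SRB. Already in the quadratic family, physical measures can converge to the Dirac mass at a repelling fixed point \cite{HK,Th}. For a skew product the analogous danger is an invariant manifold tangent to $E^s\oplus E^u$ on which the center expands on average. Such a manifold need not be a topological repeller, and a perturbation typically destroys it. One has to exclude that the perturbed orbits spend a definite fraction of their time where it used to be. Our main theorem, Theorem~\ref{thm:main}, excludes this with a H\"older bound. It applies to any partially hyperbolic diffeomorphism, with a center of any dimension, and needs neither dynamical coherence nor center bunching. The proof compares two rates. If unstable discs leave a neighborhood of the manifold with a small probability $\ell$, then orbits enter it for a long stay at a rate of at most $\ell^{1+\tau}$, where $\tau>0$. For an invariant measure, however, entries and exits must balance.

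Earlier results on statistical stability of partially hyperbolic diffeomorphisms prescribe the signs of the center exponents of all Gibbs $u$-states. They cover mostly contracting centers \cite{Dol,And,DVY}, mostly expanding centers \cite{AnV,Ya}, and dominated sums of the two \cite{MC}. Liao, Tao, Tong and Yang \cite[Proposition 1.10]{LTTY} showed that a limit of SRB measures is SRB if the sums of the positive exponents converge and the limit has a constant number of positive exponents. For the skew products considered here, these two properties are what has to be proved.

The closest precedents concern linear cocycles. When $f$ and its perturbations are projectivizations of $2\times2$ cocycles over one base, non-accumulation on a repelling section is the main step in the continuity theorems for Lyapunov exponents of Bocker and Viana \cite{BocV} and of Backes, Brown and Butler \cite{BBB}. Tall and Viana \cite{TV} made it quantitative for independent products. We use a function of the distance between two coupled orbits as a Margulis function, a technique found in \cite{AEV}, \cite[Chapter 10]{V} and \cite{BBB}. The couplings in those works rely on all points of a fiber having the same transition probabilities. This fails once the perturbation is not a skew product, and the comparison of rates is what lets us do without it.

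\section{Definitions and statement of main theorem}\label{sec:def}

\subsection{Partial hyperbolicity and skew products}
A diffeomorphism $f$ is \emph{partially hyperbolic} if there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles, and a Riemannian metric, such that
\[
|Df\,v^s|<\min\{1,|Df\,v^c|\}\quad\text{and}\quad |Df\,v^u|>\max\{1,|Df\,v^c|\}
\]
for all unit vectors $v^*\in E^*(x)$ and all $x$. This is a $C^1$ open condition. The bundles $E^s$ and $E^u$ integrate uniquely to foliations $W^s$ and $W^u$, which are absolutely continuous when $f$ is $C^2$. We write $d_s,d_u$ for the leaf distances and $W^s_\varrho(x),W^u_\varrho(x)$ for the closed leaf discs of radius $\varrho$. The leaf volume of a subset $Z$ of an unstable leaf is $|Z|$, and integrals over unstable discs refer to this volume. The open $\rho$-neighborhood of a point or set $X$ is $B(X,\rho)$.

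We call a $C^2$ partially hyperbolic diffeomorphism $f$ a \emph{skew product} if there are a smooth fiber bundle $\pi\colon M\to M_0$ and a transitive Anosov diffeomorphism $A$ of $M_0$ such that $\pi\circ f=A\circ\pi$ and $E^c=\ker D\pi$. Then $\pi$ maps the leaves of $W^s$ and $W^u$ diffeomorphically onto stable and unstable leaves of $A$.

\subsection{Gibbs $u$-states}
An invariant probability of a $C^2$ partially hyperbolic diffeomorphism is a \emph{Gibbs $u$-state} if its conditional measures along $W^u$ are absolutely continuous. We use the following standard facts; see \cite{PS} and \cite[Section 11.2]{BDV} for the first three and \cite{LY} for the last.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The conditional densities of a Gibbs $u$-state on plaques are bounded above and below, and its support is a union of unstable leaves. Its ergodic components are Gibbs $u$-states. So is any invariant probability absolutely continuous with respect to it.
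\item\label{G2} If $f_k\to f$ in the $C^2$ topology, then limits of Gibbs $u$-states of $f_k$ are Gibbs $u$-states of $f$.
\item\label{G3} For Lebesgue almost every point, all limit measures are Gibbs $u$-states.
\item\label{G4} SRB measures are Gibbs $u$-states, and their ergodic components are SRB. A Gibbs $u$-state with no positive center exponent is SRB.
\end{enumerate}

\subsection{Repelling $su$-manifolds}
An \emph{$su$-manifold} of $f$ is an invariant closed $C^1$ submanifold $N$, not necessarily connected, such that $TN=E^s\oplus E^u$ and $f|_N$ is transitive. Since $E^s$ and $E^u$ are H\"older continuous, $f|_N$ is a transitive Anosov diffeomorphism with H\"older derivative. Its stable and unstable leaves are leaves of $W^s$ and $W^u$. Its SRB measure $\mu_N$ is the only Gibbs $u$-state of $f$ supported on $N$.

\begin{definition}
An $su$-manifold $N$ is \emph{repelling} if all center Lyapunov exponents of $\mu_N$ are positive.
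\end{definition}

Other invariant measures on $N$ may have negative center exponents.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $N$ be a repelling $su$-manifold of a $C^2$ partially hyperbolic diffeomorphism $f$, and let $U$ be a neighborhood of $N$. There are $C,\zeta>0$ and a $C^2$ neighborhood $\U$ of $f$ such that every $g\in\U$ has a compact invariant set $\Lambda_g\subset U$ with the following properties.
\begin{enumerate}
\item\label{main1} The SRB measures of $g$ give zero weight to $\Lambda_g$. So do all limit measures of Lebesgue almost every point.
\item\label{main2} Every Gibbs $u$-state $\mu$ of $g$ with $\mu(\Lambda_g)=0$ satisfies
\[
\mu\big(B(N,\rho)\big)\le C\big(\rho+d_{C^1}(f,g)\big)^{\zeta}\quad\text{for all }\rho>0 .
\]
\end{enumerate}
\end{theorem}

Sections~\ref{sec:prelim}--\ref{sec:case2} contain the proof. We first derive Theorem~\ref{thm:intro} and the other consequences.

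\section{Corollaries}\label{sec:cor}

The next proposition is essentially known. It can be obtained from the invariance principle \cite{AvV} and the atomic disintegration theorem \cite{RW}; compare \cite[Section 3.3]{VY} and \cite[Theorem 4.4]{CP}. We give a direct proof.

\begin{proposition}\label{prop:class}
A skew product has at most countably many ergodic Gibbs $u$-states whose center exponents are all positive. The support of each of them is a repelling $su$-manifold.
\end{proposition}

\begin{proof}
For $c>0$ and $l\ge1$ let
\[
\Gamma_{c,l}=\Big\{x:\ \liminf_{n\to\infty}\frac1n\sum_{i=1}^n\log\big\|Df^{-l}|_{E^c(f^{il}x)}\big\|^{-1}\ge c\Big\}.
\]
Viana and Yang \cite[Section 3.3]{VY} proved that the number of points of $\Gamma_{c,l}$ in a fiber is bounded independently of the fiber. The set $\Gamma=\bigcup_{j=0}^{l-1}f^j(\Gamma_{c,l})$ is invariant, is a union of stable leaves, and has at most $n(c,l)<\infty$ points in each fiber.

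Let $\mu$ be as in the statement. For some $l$ and some rational $c>0$ we have $\mu(\Gamma_{c,l})>0$, so that $\mu(\Gamma)=1$. The projection $\pi_*\mu$ is the SRB measure of $A$. Thus almost every fiber, with respect to that fixed measure, contains a point of $\Gamma$ in the basin of $\mu$. Basins are disjoint, so at most $n(c,l)$ measures $\mu$ correspond to the pair $(c,l)$. This proves countability.

Put $K=\supp\mu$ and $S=\bigcup_{y\in K}W^s(y)$. Let $x\in W^s(y)$ with $y\in K$, and let $b=\pi x$. For $b'$ near $b$ and $y'$ near $y$, move $b'$ by the stable holonomy of $A$ to the local unstable leaf of $\pi y'$. Lift the result to $W^u_1(y')$, and follow its stable leaf back to the fiber over $b'$. This defines a point $h_x(b',y')$ which depends continuously on $(b',y')$, and $h_x(b,y)=x$. By \ref{G1}, $h_x(\cdot,y)$ is a local section of $S$ through $x$.

For $\mu$-almost every $y'$, almost every point of $W^u_1(y')$ belongs to $\Gamma$. As the stable holonomy of $A$ is absolutely continuous, we then have $h_x(b',y')\in\Gamma$ for almost every $b'$ near $b$ in the unstable leaf of $b$. Applying this to finitely many distinct points $x\in S\cap\pi^{-1}(b)$ at once, we find equally many distinct points of $\Gamma$ in one fiber. So $S$ has at most $n(c,l)$ points in each fiber.

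The set of $b$ where this number is maximal is open, because of the local sections, and it is a union of stable leaves of $A$. These leaves are dense, so it is all of $M_0$. Hence $S$ is compact and $\pi\colon S\to M_0$ is a finite covering. Points of $S$ over periodic points of $A$ are periodic, and they are dense in $S$. A periodic point that is forward asymptotic to $K$ lies in $K$. Therefore $S=K$, and $K$ is saturated by both foliations.

Two nearby points $x,y$ of a sheet of $K$ are now joined by a stable arc and an unstable arc, both of length $O(d(\pi x,\pi y))$. It follows that the sheet is $C^1$ and tangent to $E^s\oplus E^u$. Finally $f|_K$ is transitive because $\mu$ is ergodic, and $\mu=\mu_K$.
\end{proof}

\begin{corollary}\label{cor:limit}
Let $f$ be a skew product and let $f_k\to f$ in $\operatorname{Diff}^2(M)$. There are sets $X_k$ of full volume with the following property. Suppose that each $\mu_k$ is an SRB measure of $f_k$ or a limit measure, for $f_k$, of a point of $X_k$, and that $\mu_k\to\mu$ along a subsequence. Then $\mu$ is a Gibbs $u$-state of $f$ whose smallest center exponent is nonpositive almost everywhere. If the fibers are circles, $\mu$ is an SRB measure.
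\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to each of the countably many repelling $su$-manifolds $N$ of $f$. Define $X_k$ by removing the null set of \ref{G3} and, for each $N$ whose neighborhood $\U$ contains $f_k$, the null set of Theorem~\ref{thm:main}\eqref{main1}. By \ref{G2}--\ref{G4}, $\mu$ is a Gibbs $u$-state. For each $N$ and each $\rho>0$ we have, along the subsequence,
\[
\mu(N)\le\liminf_k\mu_k(B(N,\rho))\le C\rho^\zeta .
\]
So $\mu(N)=0$ for all $N$. The conclusions follow from \ref{G1}, Proposition~\ref{prop:class} and \ref{G4}.
\end{proof}

This proves Theorem~\ref{thm:intro}. Let $\SRB(f)$ denote the set of SRB measures of $f$.

\begin{corollary}\label{cor:stab}
Let $f$ be a skew product with circle fibers.
\begin{enumerate}
\item The set $\SRB(f)$ is compact. Given a weak-$*$ open set $\mathcal W\supset\SRB(f)$, for every $g$ sufficiently $C^2$ close to $f$ the set $\mathcal W$ contains $\SRB(g)$ and all limit measures, for $g$, of Lebesgue almost every point.
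\item If $f_k\to f$ in $\operatorname{Diff}^2(M)$, $\mu_k\in\SRB(f_k)$ and $\mu_k\to\mu$, then $h(f_k,\mu_k)\to h(f,\mu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Compactness is the case $f_k=f$ of Corollary~\ref{cor:limit}. If the rest of (1) failed, there would be a sequence as in that corollary with $\mu_k\notin\mathcal W$, and its limit would lie in $\SRB(f)\setminus\mathcal W$.

For (2), let $\mu_k^+$ be the restriction of $\mu_k$ to the set where the center exponent is positive. The entropy formula gives
\[
h(f_k,\mu_k)=\int\log\big|\det Df_k|_{E^u}\big|\,d\mu_k+\int\log\|Df_k|_{E^c}\|\,d\mu_k^+ .
\]
The first term tends to $h(f,\mu)$, since $\mu$ is SRB with nonpositive center exponent. The second term is nonnegative. The nonzero measures $\mu_k^+$ become SRB measures after normalization, and by Corollary~\ref{cor:limit} the limits of these have nonpositive center exponent. So the second term tends to zero.
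\end{proof}

\begin{corollary}\label{cor:finite}
Let $f$ be a skew product with circle fibers, none of whose ergodic SRB measures has zero center exponent. Then every $g$ in a $C^2$ neighborhood of $f$ has finitely many ergodic SRB measures. They have negative center exponent, they are physical, and their basins cover Lebesgue almost all of $M$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:limit} with $f_k=f$, the integrated center exponent is negative on the compact set $\SRB(f)$. By Corollary~\ref{cor:stab} there is $c>0$ such that it is less than $-c$ on $\SRB(g)$ for all $g$ near $f$. Ergodic Gibbs $u$-states with negative center exponent are physical \cite[Section 11.2]{BDV}.

Crovisier, Yang and Zhang \cite{CYZ} proved the following alternative for $C^2$ partially hyperbolic diffeomorphisms with one-dimensional center. For Lebesgue almost every $x$, either $x$ is in the basin of a hyperbolic ergodic SRB measure, or the ergodic components of its limit measures are non-hyperbolic SRB measures. Only the first case can occur for $g$.

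Finiteness follows as in \cite{BV}. Suppose that distinct ergodic SRB measures $\nu_j$ of $g$ converge to $\nu$. Then $\nu$ is a Gibbs $u$-state, and it has an ergodic component $\nu'$ with negative center exponent and $\supp\nu'\subset\supp\nu$. By absolute continuity of the Pesin stable lamination, every unstable disc close to a $\nu'$-typical one meets the basin of $\nu'$ in positive leaf volume. For large $j$ one such disc is $\nu_j$-typical. Hence $\nu_j=\nu'$ for all large $j$, a contradiction.
\end{proof}

\begin{remark}
Let $A$ be a hyperbolic automorphism of $\mathbb T^2$, and let $\psi$ be a small smooth function with $\int\psi>0$ and $\psi(0)<0$. On $\mathbb T^2\times\mathbb{RP}^1$ put
\[
f(b,[v_1:v_2])=\big(Ab,[e^{\psi(b)}v_1:e^{-\psi(b)}v_2]\big).
\]
The ergodic Gibbs $u$-states are the Lebesgue measures on the tori $\{v_2=0\}$ and $\{v_1=0\}$, with center exponents $-2\int\psi$ and $2\int\psi$. So $f$ is neither mostly contracting nor mostly expanding. The second torus is not a topological repeller, since the center contracts at its point over $0$. By Corollary~\ref{cor:stab}, the physical measures of all small $C^2$ perturbations are close to Lebesgue measure on the first torus.
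\end{remark}

\begin{remark}
When $f$ has several SRB measures, we do not claim that each of them persists; physical measures can collapse under perturbation \cite{DVY}. Nor do we prove Theorem~\ref{thm:intro} when the limit $f$ is an arbitrary partially hyperbolic diffeomorphism with one-dimensional center. Theorem~\ref{thm:main} holds in that generality, but Proposition~\ref{prop:class} uses the skew product structure. See \cite{EPZ} for rigidity of Gibbs $u$-states in dimension three.
\end{remark}

\section{Preliminary results}\label{sec:prelim}

From here on, $f$, $N$ and $U$ are as in Theorem~\ref{thm:main}, and $\U$ is a $C^2$ neighborhood of $f$ which we shrink finitely many times. Bundles, leaves and Birkhoff sums $S_n$ are those of $g\in\U$ unless we say otherwise. The letter $C$ denotes constants that may depend on $f$ and on the parameters fixed so far. They never depend on $g$, on points, on measures or on times.

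\subsection{Uniform estimates along leaves}
Put $D=\dim E^u$ and $J_n(x)=|\det Dg^n|_{E^u(x)}|$. Multiplying the metric by a large constant, we may assume that the following standard estimates hold uniformly in $g\in\U$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} There are $\theta<1$ and $a\ge1$ with $\|Dg|_{E^s}\|\le\theta$, $\|Dg^{-1}|_{E^u}\|\le\theta$ and $\|Dg^{\pm1}\|\le e^a$. The invariant bundles are uniformly H\"older. They and the local leaves depend continuously on the point and on $g$, the latter in the $C^1$ topology.
\item\label{L2} On leaf discs of radius $10$, leaf distance is at most twice the distance in $M$. Also $C^{-1}\varrho^D\le|W^u_\varrho(x)|\le C\varrho^D$ for $\varrho\le10$.
\item\label{L3} On $g^{-n}W^u_{10}(x)$ the oscillation of $\log J_n$ is at most $C$. The same holds for the Birkhoff sums $S_n$ of a fixed smooth function.
\item\label{L4} There is $\gamma\in(0,1]$ such that, for $*=s,u$, $\varrho\le1$ and $g,g'\in\U$, the disc $W^*_\varrho(x)$ of $g$ lies within distance $C(d(x,x')+d_{C^1}(g,g'))^\gamma$ of the disc $W^*_{2\varrho}(x')$ of $g'$.
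\item\label{L5} For every Gibbs $u$-state $\mu$ of $g$ and every Borel function $F\ge0$,
\[
C^{-1}\int F\,d\mu\le\int\Big(\int_{W^u_1(x)}F\Big)\,d\mu(x)\le C\int F\,d\mu .
\]
\end{enumerate}
Estimate \ref{L4} is the H\"older continuity of the strong foliations \cite{HPS,PSW}. To see its uniformity, put $\delta=d(x,x')+d_{C^1}(g,g')$. In charts along the two orbits, the local maps differ by at most $Ce^{Cn}\delta$ in the $C^1$ norm during $n$ steps. The graph transform contracts at a uniform rate $\theta'<1$. So the local leaves differ by at most $C(\theta'^{\,n}+e^{Cn}\delta)$, and one optimizes in $n$. Estimate \ref{L5} is Fubini's theorem in finitely many foliation boxes, since the bounds on the densities in \ref{G1} come from \ref{L3}.

We will use one covering argument repeatedly. Fix $\varrho\le1$, and let $Z\subset W^u_1(x)$. An \emph{$(n,\varrho)$-net} of $Z$ is a maximal set $\{z_i\}\subset Z$ with $d_u(g^nz_i,g^nz_k)>\varrho$ for $i\ne k$. The discs $W^u_\varrho(g^nz_i)$ cover $g^nZ$, so \ref{L3} gives
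\begin{equation}\label{eq:net}
|Z|\le C\sum_iJ_n(z_i)^{-1}\,\big|g^nZ\cap W^u_\varrho(g^nz_i)\big| .
\end{equation}
This holds for arbitrary $Z$ if $|\cdot|$ is read as outer measure. The \emph{cells} $g^{-n}W^u_{\varrho/2}(g^nz_i)$ of the net are disjoint subsets of $W^u_2(x)$, and the $i$th cell has volume at least $C^{-1}\varrho^DJ_n(z_i)^{-1}$.

\subsection{The distance between a stable and an unstable leaf}
For $v\in T_xM$ let $\|v\|_*$ be the distance from $v$ to $E^s(x)\oplus E^u(x)$. This is a norm on the quotient bundle $TM/(E^s\oplus E^u)$, and the Lyapunov exponents of the quotient are the center exponents. Put
\[
m_g(x)=\min\{\|Dg\,v\|_*:\ v\in T_xM,\ \|v\|_*=1\}.
\]
Given $0<r<R$, define for $d(x,y)\le r$
\[
\Delta(x,y)=\min\{d(p,q):\ p\in W^s_{3R}(x),\ q\in W^u_{3R}(y)\}\le d(x,y).
\]
A pair $(p,q)$ attaining the minimum is a \emph{closest pair} for $(x,y)$.

\begin{lemma}\label{lem:Delta}
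There is $C_0\ge2$ with the following property. Given $\xi>0$, if $R$ is small enough and $r\le R/C_0$, then for all $x,y$ with $d(x,y)\le r$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Da} every closest pair satisfies $d_s(x,p)\le C_0d(x,y)$ and $d_u(y,q)\le C_0d(x,y)$;
\item\label{Db} $\big|\Delta(x,y)-\|\exp_x^{-1}y\|_*\big|\le\xi\,d(x,y)$;
\item\label{Dc} $\Delta(x',y')=\Delta(x,y)$ if $x'\in W^s_R(x)$, $y'\in W^u_R(y)$ and $d(x',y')\le r$;
\item\label{Dd} $|\Delta(x',y)-\Delta(x,y)|\le Cd(x,x')^\gamma$ if $d(x',y)\le r$;
\item\label{De} $\Delta(gx,gy)\ge(m_g(x)-\xi)\Delta(x,y)$ if $d(x,y)\le e^{-a}r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $o(1)$ tends to zero with $R$, uniformly. Let $v=\exp_x^{-1}y$. The exponential chart at $x$ distorts distances by a factor $1+o(1)$. In this chart the two discs are graphs with Lipschitz constant $o(1)$ over subsets of $E^s(x)$ and $v+E^u(x)$. If $p$ and $q$ have coordinates $v^s\in E^s(x)$ and $v^u\in E^u(x)$, then
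\[
q-p=v+v^u-v^s+o(1)\,(|v^s|+|v^u|).
\]
We have $|v^u-v^s|\ge c_0(|v^s|+|v^u|)$ for a uniform $c_0\in(0,1]$. So $|q-p|>2|v|$ once $|v^s|+|v^u|>6|v|/c_0$. This gives \ref{Da} with $C_0=12/c_0$. In the remaining range the error term is $o(1)|v|$, and the minimum of $|v+v^u-v^s|$ is $\|v\|_*$. This gives \ref{Db}.

By \ref{Da}, a closest pair for $(x,y)$ lies in $W^s_R(x)\times W^u_R(y)$. In the situation of \ref{Dc} it therefore competes in the definition of $\Delta(x',y')$, and symmetry gives equality. Similarly \ref{L4} gives \ref{Dd}.

For \ref{De}, take a closest pair $(p,q)$ and now let $v=\exp_p^{-1}q$. By \ref{Da} and \ref{Dc}, $\Delta(p,q)=\Delta(x,y)=|v|$ and $\Delta(gx,gy)=\Delta(gp,gq)$. By \ref{Db}, $\|v\|_*\ge(1-o(1))|v|$. Since $\exp_{gp}^{-1}(gq)=Dg\,v+o(1)|v|$, another use of \ref{Db} yields
\[
\Delta(gp,gq)\ge\|Dg\,v\|_*-o(1)|v|\ge(m_g(x)-o(1))|v| .\qedhere
\]
\end{proof}

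\section{Reductions in the proof of Theorem~\ref{thm:main}}\label{sec:red}

\subsection{Passing to an iterate}
Since $N$ is repelling, $\int\log m_{f^l}\,d\mu_N>0$ for all large $l$. If $l$ is also prime to the number of components of $N$, then $f^l|_N$ is transitive, and its SRB measure is $\mu_N$.

It suffices to prove the theorem for such an iterate. Indeed, apply it to $f^l$ with a small enough neighborhood of $N$, and put $\Lambda_g=\bigcup_{j<l}g^j\Lambda_{g^l}$. Gibbs $u$-states and SRB measures of $g$ are Gibbs $u$-states and SRB measures of $g^l$. A limit measure of $x$ for $g$ is an average of limit measures of $x,gx,\dots,g^{l-1}x$ for $g^l$. Finally, $d_{C^1}(f^l,g^l)\le Cd_{C^1}(f,g)$.

We therefore assume that $\int\log m_f\,d\mu_N>0$. Choose a smooth function $\varphi<\log m_f$ on $M$ with $\int\varphi\,d\mu_N>0$, and increase $a$ so that $|\varphi|\le a$. Shrinking $\U$, fix $\xi>0$ such that
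\begin{equation}\label{eq:xi}
m_g-\xi\ge e^\varphi,\qquad \|v\|_*>\xi|v|\quad\text{for all nonzero }v\in E^c .
\end{equation}

\subsection{Expansion on average}

\begin{lemma}\label{lem:LD}
There are $\alpha\in(0,1]$, $\chi>0$ and a neighborhood $V$ of $N$ such that, after shrinking $\U$, for all $x\in M$ and $n\ge0$,
\[
\int_{W^u_1(x)\cap T_n}e^{-\alpha S_n\varphi}\le Ce^{-\chi n},\qquad\text{where } T_n=\bigcap_{j=0}^ng^{-j}V .
\]
Consequently, $\int\varphi\,d\mu>0$ for every Gibbs $u$-state $\mu$ of $g$ with $\mu(V)=1$.
\end{lemma}

\begin{proof}
Let $P(\alpha)$ be the pressure of $-\log J_1-\alpha\varphi$ for $f|_N$. Then $P(0)=0$ and $P'(0)=-\int\varphi\,d\mu_N<0$, because $\mu_N$ is the unique equilibrium state at $\alpha=0$ \cite{Bow}. Fix $\alpha\in(0,1]$ with $P(\alpha)<0$. Summing over nets shows that, for the map $f$, the integrals $\int_{W^u_4(x)}e^{-\alpha S_n\varphi}$ tend to zero uniformly in $x\in N$. Given $\delta>0$, continuity then provides $n_0$, $V$ and $\U$ such that
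\[
\int_{W^u_3(x')}e^{-\alpha S_{n_0}\varphi}\le\delta\quad\text{for all }x'\in V,\ g\in\U .
\]

Let $I_n$ be the supremum over $x$ of the integral in the statement. Suppose that $W^u_1(x)\cap T_{n+n_0}$ contains a point $x'$. Then $x'\in V$ and $W^u_2(x)\subset W^u_3(x')$. Take an $(n_0,1)$-net $\{z_i\}$ of $W^u_1(x)$. Using \ref{L3}, first on the covering discs and then on the cells, we get
\[
\int_{W^u_1(x)\cap T_{n+n_0}}e^{-\alpha S_{n+n_0}\varphi}\le C I_n\sum_iJ_{n_0}(z_i)^{-1}e^{-\alpha S_{n_0}\varphi(z_i)}\le C'\delta I_n ,
\]
with $C'$ independent of $n_0$ and $\delta$. The choice $\delta=1/(2C')$ gives $I_{n+n_0}\le I_n/2$, which proves the estimate.

If $\mu(V)=1$, then \ref{L5} gives $\int e^{-\alpha S_n\varphi}d\mu\le Ce^{-\chi n}$ for all $n$. By Jensen's inequality, $\int\varphi\,d\mu\ge\chi/\alpha$.
\end{proof}

\subsection{Choice of parameters}\label{sec:param}
We fix the remaining parameters in the following order.
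\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Put
\[
\chi_1=\frac{\chi}{\alpha+D/\gamma},\qquad \sigma=\frac{\chi_1}{4aD(a+\chi_1)},\qquad \beta=\min\Big\{1,\frac{\chi}{2+\alpha a\sigma/\gamma}\Big\},
\]
and then $\tau=\frac12\min\{1,\chi\sigma\}$ and $\varepsilon=\frac14\chi\sigma\beta$.
\item\label{P2} Take $R<e^{-a}/100$ as in Lemma~\ref{lem:Delta}, so small that $|\log J_1(x)-\log J_1(y)|\le\varepsilon$ when $d(x,y)\le R$. Take $r\le R/C_0$ so small that, for $f$, the discs $W^s_R(x)$ and $W^u_R(y)$ meet whenever $x,y\in N$ and $d(x,y)\le2r$. Put
\[
r_1=\frac{e^{-a}r}{4C_0},\qquad r_0=\frac{r_1}{100C_0},\qquad \eta=\frac{(1-\theta)r_0}{2C_0e^a}.
\]
\item\label{P3} Take an open neighborhood $V_8\subset U\cap V\cap B(N,r_0)$ of $N$, and shrink $\U$, so that $\Delta(x,y)\le\eta$ whenever $x,y\in V_8$ and $d(x,y)\le r$. This is possible by \ref{P2} and \ref{L4}.
\item\label{P4} Shrinking $V_8$ and $\U$, fix $n_1$ so that for all $x\in V_8$ and $p\in N$ there is $0\le j\le n_1$ with
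\[
\big|W^u_1(x)\cap g^{-j}B(p,r_0)\big|\ge C^{-1}.
\]
Indeed, by transitivity and local product structure, every unstable disc of $f|_N$ contains a point with dense forward orbit in $N$. Compactness and continuity give the uniform statement.
\item\label{P5} Take open neighborhoods $V_0\subset V_1\subset\dots\subset V_8$ of $N$ and $0<\kappa\le R$, and shrink $\U$, so that for $0\le i\le7$ and $x\in V_i$ the closed $\kappa$-neighborhood of
\[
W^s_1(x)\cup W^u_1(x)\cup\{gx,g^{-1}x\}
\]
lies in $V_{i+1}$. This is possible because $N$ is invariant and saturated by both foliations of $f$.
\end{enumerate}
We define
\[
\Lambda_g=\bigcap_{n\in\mathbb Z}g^n\big(\overline{V_2}\big).
\]
For $0\le i\le 6$ and $d(z,w)\le r$ we have
\begin{equation}\label{eq:sep}
w\in V_i\ \text{ and }\ z\notin V_{i+2}\quad\Longrightarrow\quad\Delta(z,w)\ge\kappa .
\end{equation}
Otherwise a closest pair $(p,q)$ would have $p\in V_{i+1}$, and then $z\in W^s_1(p)\subset V_{i+2}$.

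\subsection{Pairs of orbits}
We accompany the orbit of a point $z$ by points on the iterates of a nearby unstable disc.

\begin{lemma}\label{lem:escort}
Let $d(z,w)\le r_1$, and suppose $g^jz\in V_7$ for $0\le j\le t$. There are $0\le n\le t$ and points $q_0,\dots,q_n$, with either $n=t$ or $q_n\notin V_7$, such that for $0\le i\le j\le n$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Ea} $g^{-j}q_j\in W^u_R(w)$;
\item\label{Eb} $d(g^iz,g^{i-j}q_j)\le2C_0d(z,w)+2r_0\le e^{-a}r$;
\item\label{Ec} $1\ge\Delta(g^jz,q_j)\ge e^{S_j\varphi(z)}\Delta(z,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(p_0,q_0)$ be a closest pair for $(z,w)$. As long as $j<t$ and $q_j\in V_7$, let $(p_{j+1},q_{j+1})$ be a closest pair for $(gp_j,gq_j)$. We check by induction that this is defined and that
\begin{equation}\label{eq:ind}
d_s(g^jz,p_j)\le C_0d(z,w)+r_0/2,\qquad d(p_j,q_j)\le d(z,w)+r_0/2 .
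\end{equation}
This holds for $j=0$. It implies $d(g^jz,q_j)\le2C_0d(z,w)+r_0\le e^{-a}r$, so Lemma~\ref{lem:Delta}\ref{Dc} gives $d(p_j,q_j)=\Delta(g^jz,q_j)$. If $q_j\in V_7$, this number is at most $\eta$ by \ref{P3}. Hence $d(gp_j,gq_j)\le e^a\eta\le r_0/2$, and by Lemma~\ref{lem:Delta}\ref{Da},
\[
d_s(gp_j,p_{j+1})\le(1-\theta)r_0/2,\qquad d_u(gq_j,q_{j+1})\le(1-\theta)r_0/2 .
\]
Since $g$ contracts stable leaves by $\theta$, we get \eqref{eq:ind} for $j+1$.

Since $g^{-1}$ contracts unstable leaves by $\theta$, we also get $d_u(g^{i-j}q_j,q_i)\le r_0/2$. This gives \ref{Eb}, and also \ref{Ea} because $d_u(q_0,w)\le C_0r_1$. Finally, Lemma~\ref{lem:Delta}\ref{Dc}, \ref{De} and \eqref{eq:xi} give
\[
\Delta(g^{j+1}z,q_{j+1})=\Delta(g^{j+1}z,gq_j)\ge e^{\varphi(g^jz)}\Delta(g^jz,q_j),
\]
which proves \ref{Ec}.
\end{proof}

\begin{definition}
A point $w$ is \emph{$t$-trapped} if $g^jW^u_{1/4}(w)\subset V_7$ for $0\le j\le t$. The \emph{loss} of $w$ up to time $t$ is
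\[
\ell_t(w)=\big|\{y\in W^u_1(w):\ g^jy\notin V_6\text{ for some }0\le j\le t\}\big| .
\]
\end{definition}

If $w$ is $t$-trapped, then Lemma~\ref{lem:escort}\ref{Ea} forces $n=t$ in that lemma. In general, the loss of $w$ controls how many orbits separated from $w$ can stay near $N$.

\begin{lemma}\label{lem:pair}
Let $Z\subset W^u_1(x)$ and $\delta>0$. Suppose that every $z\in Z$ satisfies $d(z,w)\le r_1$, $\Delta(z,w)\ge\delta$, and $g^jz\in V_7$ for $0\le j\le t$. Then
\[
|Z|\le C\delta^{-\alpha}e^{-\chi t}+Cte^{\varepsilon t}\ell_t(w).
\]
The last term can be omitted if $w$ is $t$-trapped.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:escort} to each $z\in Z$, and let $Z_n$ be the set of points for which it yields the value $n$. On $Z_t$ we have $e^{-\alpha S_t\varphi}\ge\delta^\alpha$. So $|Z_t|\le C\delta^{-\alpha}e^{-\chi t}$ by Lemma~\ref{lem:LD}. If $w$ is $t$-trapped, then $Z=Z_t$.

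Let $n<t$, and take an $(n,1)$-net $\{z_i\}$ of $Z_n$. Let $y_i=g^{-n}q_n$, where $q_n\notin V_7$ is the point associated with $z_i$. Then $y_i\in W^u_R(w)$, and $d(g^jz_i,g^jy_i)\le R$ for $0\le j\le n$. Put $Y_i=g^{-n}W^u_\kappa(g^ny_i)$. By \eqref{eq:net}, \ref{P2} and \ref{L3},
\[
|Z_n|\le C\sum_iJ_n(z_i)^{-1}\le Ce^{\varepsilon n}\sum_iJ_n(y_i)^{-1}\le Ce^{\varepsilon n}\sum_i|Y_i| .
\]
Each $Y_i$ lies in $W^u_1(w)$, and $g^nY_i$ misses $V_6$ by \ref{P5}.

It remains to see that the $Y_i$ are disjoint, for then $\sum_i|Y_i|\le\ell_t(w)$. If $Y_i$ meets $Y_k$, then $d(g^jz_i,g^jz_k)\le4R$ for $0\le j\le n$. By \ref{L2} we have $d_u(z_i,z_k)\le8R$. Since $8e^aR<1$, induction with \ref{L2} gives $d_u(g^jz_i,g^jz_k)\le8R$ for all $j\le n$. As $\{z_i\}$ is an $(n,1)$-net, $i=k$.
\end{proof}

\begin{lemma}\label{lem:trapped}
If $y$ and $w$ are $L$-trapped and $d(y,w)\le r_1/2$, then $\Delta(y,w)\le Ce^{-\chi_1L}$.
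\end{lemma}

\begin{proof}
Suppose $\delta=\Delta(y,w)>0$. Let $Z=W^u_\varrho(y)$ with $\varrho=(\delta/C)^{1/\gamma}$. If $C$ is large enough, then $\varrho\le r_1/2$, and $\Delta(z,w)\ge\delta/2$ on $Z$ by Lemma~\ref{lem:Delta}\ref{Dd}. The points of $Z$ stay in $V_7$ up to time $L$. So Lemma~\ref{lem:pair} and \ref{L2} give $\delta^{D/\gamma}\le C\delta^{-\alpha}e^{-\chi L}$.
\end{proof}

We now treat separately the Gibbs $u$-states which give weight to $\Lambda_g$ and those which do not.

\section{Case 1: measures giving positive weight to $\Lambda_g$}\label{sec:case1}

In this section we prove Theorem~\ref{thm:main}\eqref{main1}. Suppose that a Gibbs $u$-state gives positive weight to $\Lambda_g$. It then has an ergodic component which is a Gibbs $u$-state with support $K\subset\Lambda_g\subset V_3$. By \ref{G1}, every point of $K$ is $L$-trapped for all $L$. By Lemma~\ref{lem:trapped},
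\begin{equation}\label{eq:flat}
\Delta(x,y)=0\quad\text{for all }x,y\in K\text{ with }d(x,y)\le r_1/2 .
\end{equation}

\subsection{SRB measures}
If the original measure is SRB, we may take the component to be SRB. By Lemma~\ref{lem:LD} and \eqref{eq:xi}, all its center exponents are positive. So its Pesin unstable manifolds are tangent to $E^c\oplus E^u$, and $K$ has positive volume in one of them. Let $x\in K$ be a density point of $K$ in that manifold. Every unit vector $v\in E^c(x)$ is a limit of directions $\exp_x^{-1}y/d(x,y)$ with $y\in K$ and $y\to x$. By \eqref{eq:flat} and Lemma~\ref{lem:Delta}\ref{Db} we get $\|v\|_*\le\xi$. This contradicts \eqref{eq:xi}.

\subsection{Limit measures}
If no Gibbs $u$-state gives weight to $\Lambda_g$, we are done by \ref{G3}. Otherwise fix one set $K$ as above. By \ref{P4}, $K$ meets $B(p,r_0)$ for every $p\in N$. So there is a finite set $F\subset K$ such that every point of $V_7$ is within $3r_0$ of some $w\in F$. If $g^jz\in V_7$ for $0\le j\le t$, Lemma~\ref{lem:escort}\ref{Ec} gives, for such a point $w$ near $z$,
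\begin{equation}\label{eq:sum}
S_t\varphi(z)\le-\log\Delta(z,w).
\end{equation}
By \eqref{eq:sep}, the right side is at most $\log(1/\kappa)$ if $z\notin V_5$. It is finite unless $z$ lies on a stable leaf through $W^u_R(w)$. The disc $W^u_R(w)$ has zero volume in a transversal to $W^s$ which contains it. By absolute continuity of $W^s$, these exceptional points $z$ form a Lebesgue null set.

Let $x$ lie outside this null set and the one of \ref{G3}. Let $\nu$ be a limit measure of $x$ along times $n_k$, and suppose that $\nu(\Lambda_g)>0$. Split $\{0\le j<n_k:g^jx\in V_5\}$ into maximal intervals $I$. If $I$ begins at $i\ge1$, then $g^{i-1}x\in V_6\setminus V_5$. Apply \eqref{eq:sum} to that point, or to $x$ itself if $i=0$. We obtain a number $C(x)\ge0$, independent of $I$ and $k$, with
\[
\sum_{j\in I}\varphi(g^jx)\le C(x).
\]
For $T\ge1$ let $\nu_T$ be an accumulation point of the measures
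\[
\frac1{n_k}\sum_{\#I\ge T}\ \sum_{j\in I}\delta_{g^jx}.
\]
Then $\nu_T\le\nu$, and $\nu_T$ is supported in $\overline{V_5}$. There are at most $n_k/T$ intervals in the sum. Hence $\int\varphi\,d\nu_T\le C(x)/T$, and $g_*\nu_T-\nu_T$ has total variation at most $2/T$. The mass of $\nu_T$ is at least $\nu(\Lambda_g)$, because the open set $\bigcap_{j=0}^{T-1}g^{-j}V_5$ contains $\Lambda_g$.

Let $\nu_\infty$ be an accumulation point of $\nu_T$ as $T\to\infty$. It is nonzero, invariant, supported in $\overline{V_5}\subset V$, and satisfies $\int\varphi\,d\nu_\infty\le0$. Since $\nu_\infty\le\nu$, it is a multiple of a Gibbs $u$-state by \ref{G1}. This contradicts Lemma~\ref{lem:LD}, and Theorem~\ref{thm:main}\eqref{main1} is proved.

\section{Case 2: measures giving zero weight to $\Lambda_g$}\label{sec:case2}

We now prove Theorem~\ref{thm:main}\eqref{main2}. Here there need not be any unstable disc that stays near $N$ forever, so we work with discs of small loss. The orbits that start away from $N$ and then make a long stay near it form the sets
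\[
E_t=\{z\notin V_2:\ g^jz\in V_7\text{ for }0\le j\le t\}.
\]

\subsection{Key proposition}
Call a time $t$ \emph{good} for $g$ if for every $p\in N$ there is $w\in V_0\cap B(p,r_0)$ with $\ell_t(w)\le e^{-\beta t}$.

\begin{proposition}\label{prop:key}
There is $t_*$, independent of $g\in\U$, such that for every good time $t\ge t_*$ and every $x\in M$,
\[
|E_t\cap W^u_1(x)|\le e^{-(1+\tau)\beta t}.
\]
\end{proposition}

Lemma~\ref{lem:pair} alone gives the exponent $\beta-\varepsilon$. The improvement to $(1+\tau)\beta$ is what allows the following induction to close.

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main2}]
Let $\mu$ be a Gibbs $u$-state of $g$ with $\mu(\Lambda_g)=0$. Put
\[
\rho'=C_1\big(\rho+d_{C^1}(f,g)\big)^\gamma,\qquad t_0=\Big\lfloor\frac1{2a}\log\frac1{\rho'}\Big\rfloor,\qquad K_p=B(p,r_0)\cap B(N,\rho'),
\]
where $p\in N$ and $C_1$ is a large constant. By increasing the constant in the theorem we may assume that $\rho'$ is small. So $B(N,\rho')\subset V_0$, and $t_0\ge t_*$ is as large as we need.

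We have
\[
d(g^{\pm1}y,N)\le e^ad(y,N)+Cd_{C^1}(f,g).
\]
Together with \ref{L4} this has two consequences. First, for $x\in B(N,\rho)$, the disc $W^u_1(x)$ and its first $n_1$ iterates lie in $B(N,\rho')$. By \ref{P4}, \ref{L5} and invariance of $\mu$,
\begin{equation}\label{eq:spread}
\mu(B(N,\rho))\le C\mu(K_p)\quad\text{for every }p\in N .
\end{equation}
Second, for $|j|\le t_0$,
\begin{equation}\label{eq:start}
g^jB(N,\rho')\subset B\big(N,C\sqrt{\rho'}\big)\subset V_2 .
\end{equation}
In particular $\ell_{t_0}(p)=0$ for all $p\in N$, so $t_0$ is good.

Let $\omega=e^{-\tau\beta t_0/2}$. If $\mu(K_p)<\omega$ for some $p$, then \eqref{eq:spread} proves the theorem with $\zeta=\gamma\tau\beta/(4a)$. We assume that $\mu(K_p)\ge\omega$ for all $p\in N$ and derive a contradiction.

We claim that every $t\ge t_0$ is good. Suppose that $t_0,\dots,t$ are good. By Proposition~\ref{prop:key} and \ref{L5},
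\begin{equation}\label{eq:Ej}
\mu(E_j)\le Ce^{-(1+\tau)\beta j}\quad\text{for }t_0\le j\le t .
\end{equation}
Put $O_t=\bigcap_{j=0}^tg^jV_2$. If $w\in K_p\setminus O_t$, let $j\le t$ be minimal with $g^{-j}w\notin V_2$. Then $j>t_0$ by \eqref{eq:start}, and $g^{-j}w\in E_j$ by \ref{P5}. Summing \eqref{eq:Ej} gives $\mu(K_p\setminus O_t)\le Ce^{-(1+\tau)\beta t_0}\le\omega/2$. Thus
\begin{equation}\label{eq:old}
\mu(K_p\cap O_t)\ge\omega/2 .
\end{equation}

Next we balance exits against entries. Put $A_t=\bigcap_{j=0}^{t-1}g^{-j}V_6$. Both $A_t$ and $g^{-1}A_t$ contain $A_{t+1}$, and $g^{-1}A_t\setminus A_{t+1}\subset E_t$ by \ref{P5}. By invariance,
\begin{equation}\label{eq:balance}
\mu(A_t\setminus A_{t+1})=\mu(g^{-1}A_t\setminus A_{t+1})\le\mu(E_t).
\end{equation}
Let $w\in O_t$ and $y\in W^u_1(w)$. By \ref{P5}, $g^{-j}y\in V_3\subset V_6$ for $0\le j\le t$. If the forward orbit of $y$ first leaves $V_6$ at a time $1\le i\le t+1$, then $g^{i-t}y\in A_t\setminus A_{t+1}$. Hence \ref{L5} and \eqref{eq:balance} give
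\[
\int_{O_t}\ell_{t+1}(w)\,d\mu(w)\le C(t+1)\mu(E_t).
\]
By \eqref{eq:Ej} and \eqref{eq:old}, each $K_p$ contains a point $w$ with
\[
\ell_{t+1}(w)\le\frac{C(t+1)}{\omega}\,e^{-(1+\tau)\beta t}\le C(t+1)e^{-\tau\beta t/2}e^{-\beta t}\le e^{-\beta(t+1)},
\]
since $t\ge t_0$ and $t_0$ is large. So $t+1$ is good, and the claim is proved.

It follows that \eqref{eq:old} holds for all $t\ge t_0$. By invariance,
\[
\mu(\Lambda_g)\ge\lim_{t\to\infty}\mu(g^{-t}O_{2t})\ge\omega/2>0 ,
\]
which is the desired contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
We show that a disc with loss at most $e^{-\beta t}$ stays entirely near $N$ for a time proportional to $t$. During a fixed fraction of this time, an orbit in $E_t$ cannot expand in the center direction, which is exponentially unlikely. Afterwards the orbit is still separated from every disc of small loss, so Lemma~\ref{lem:pair} applies to the rest of it. The two bounds multiply.

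\begin{proof}
Let $t$ be a large good time. Call $w\in V_0$ a \emph{reference point} if $\ell_t(w)\le e^{-\beta t}$. Every point of $V_7$ is within $2r_0$ of a reference point. Put
\[
L=\Big\lfloor\frac{\beta t}{2aD}\Big\rfloor,\qquad m=\lfloor\sigma\beta t\rfloor .
\]
By \ref{P1} we have $m\le L\le t$ and
\begin{equation}\label{eq:Lm}
\chi_1(L-m)-am\ge\frac{\chi_1\beta t}{4aD}-\chi_1 .
\end{equation}

\smallskip
\noindent\emph{Step 1. Every reference point $w$ satisfies $g^jW^u_{1/2}(w)\subset V_7$ for $0\le j\le L$.}

Suppose that $y\in W^u_{1/2}(w)$ and $g^jy\notin V_7$ for some $j\le L$. By \ref{P5}, $g^j$ maps the unstable disc of radius $\kappa e^{-aL}$ around $y$ outside $V_6$. Hence $\ell_t(w)\ge C^{-1}e^{-aDL}\ge C^{-1}e^{-\beta t/2}$. This is impossible for large $t$.

\smallskip
\noindent\emph{Step 2. If $z\in E_t$ and $w'$ is a reference point with $d(g^mz,w')\le3r_0$, then}
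\begin{equation}\label{eq:step2}
S_m\varphi(z)\le\log(1/\kappa)\qquad\text{and}\qquad\Delta(g^mz,w')\ge C^{-1}e^{-am/\gamma}.
\end{equation}

Choose a reference point $w$ with $d(z,w)\le2r_0$. By \eqref{eq:sep}, $\Delta(z,w)\ge\kappa$. By Step 1, $w$ is $m$-trapped. So Lemma~\ref{lem:escort}, applied up to time $m$, gives a point $y=q_m$ with $g^{-m}y\in W^u_R(w)$, with $d(g^mz,y)\le5C_0r_0$, and with
\[
1\ge\Delta(g^mz,y)\ge\kappa e^{S_m\varphi(z)}\ge\kappa e^{-am}.
\]
This proves the first inequality in \eqref{eq:step2}. Moreover $g^{-m}W^u_{1/4}(y)\subset W^u_{1/2}(w)$, so $y$ is $(L-m)$-trapped.

Let $(p,q)$ be a closest pair for $(g^mz,w')$. Then $d_s(p,g^mz)$ and $d_u(q,w')$ are at most $3C_0r_0$. So $q$ is $L$-trapped by Step 1, and both $p$ and $q$ lie within $10C_0r_0\le r_1/2$ of $y$. Lemma~\ref{lem:Delta}\ref{Dc}, \ref{Dd} and Lemma~\ref{lem:trapped} give
\begin{align*}
\kappa e^{-am}\le\Delta(g^mz,y)=\Delta(p,y)&\le\Delta(q,y)+Cd(p,q)^\gamma\\
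&\le Ce^{-\chi_1(L-m)}+C\Delta(g^mz,w')^\gamma .
\end{align*}
By \eqref{eq:Lm}, for large $t$ the first term on the last line is at most $\frac12\kappa e^{-am}$. The second inequality in \eqref{eq:step2} follows.

\smallskip
\noindent\emph{Step 3. Conclusion.}

Let $Z=E_t\cap W^u_1(x)$, and take an $(m,r_0)$-net $\{z_i\}$ of $Z$. By \ref{P5}, the points of its cells stay in $V_8\subset V$ up to time $m$. By \eqref{eq:step2} and \ref{L3}, they satisfy $S_m\varphi\le C$. The cells are disjoint and lie in $W^u_2(x)$, which is covered by boundedly many unit discs. So Lemma~\ref{lem:LD} gives
\begin{equation}\label{eq:first}
\sum_iJ_m(z_i)^{-1}\le Ce^{-\chi m}.
\end{equation}

For each $i$ choose a reference point $w_i$ within $2r_0$ of $g^mz_i$, and let $Z_i'=g^mZ\cap W^u_{r_0}(g^mz_i)$. The points of $Z'_i$ are within $3r_0$ of $w_i$ and stay in $V_7$ up to time $t-m$. By \eqref{eq:step2}, Lemma~\ref{lem:pair} applies to $Z'_i$ and $w_i$ with $\delta=C^{-1}e^{-am/\gamma}$. Since $\ell_{t-m}(w_i)\le e^{-\beta t}$, it gives
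\begin{equation}\label{eq:second}
|Z'_i|\le Ce^{\alpha am/\gamma-\chi(t-m)}+Cte^{(\varepsilon-\beta)t}.
\end{equation}
Combining \eqref{eq:net}, \eqref{eq:first} and \eqref{eq:second}, and then using \ref{P1}, we obtain
\begin{align*}
|Z|&\le Ce^{\alpha am/\gamma-\chi t}+Cte^{(\varepsilon-\beta)t-\chi m}\\
&\le Ce^{-2\beta t}+Cte^{-(1+3\chi\sigma/4)\beta t}.
\end{align*}
As $\tau=\frac12\min\{1,\chi\sigma\}$, this is at most $e^{-(1+\tau)\beta t}$ for all large $t$.
\end{proof}

Together with Section~\ref{sec:case1}, this proves Theorem~\ref{thm:main}.

\end{document}
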